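# Doubly-resonant saddle-nodes in $(\mathbb C^3,0)$: a short proof of summability and of the local analytic classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider analytic doubly-resonant saddle-nodes in $\mathbb C^3$, such as those found at infinity in the Painlevé equations. Bittmann proved, under two natural assumptions, that their formal normalizing map is 1-summable and that their Stokes diffeomorphisms classify them under fibered conjugacy. We give a short proof of these theorems and of their symplectic version. The main step is one lemma on a scalar linear equation, proved by Fourier expansion along the circle action that commutes with the normal form. The sectorial normalization theorem is reproved as well, by a contraction in the supremum norm.

## 1. Introduction

The subject of this paper is the germs of holomorphic vector fields
$$Y=x^2\partial_x+\big(-\lambda y_1+F_1(x,\mathbf y)\big)\partial_{y_1}+\big(\lambda y_2+F_2(x,\mathbf y)\big)\partial_{y_2},\tag{1.1}$$
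where $\mathbf y=(y_1,y_2)$, $\lambda\in\mathbb C^*$, and $F_1,F_2$ vanish to order at least two at the origin. They are called **doubly-resonant saddle-nodes**.

When $Y|_{x=0}$ is linear, sectorial normalizations were obtained by Shimomura [Shi] and Stolovitch [Sto], and summable partial normal forms in [BD, DK]. For the Painlevé equations this restriction is not linear [Yos]. Bittmann treated the case where it is only orbitally linearizable. He obtained the formal normal form in [B1], sectorial normalizing maps with coefficientwise ("weak") asymptotics in [B2], and summability and the analytic classification in [B3]. The last two papers were published together as [B4]. Systems that are Hamiltonian for $dy_1\wedge dy_2$, whose residue is zero, are studied by Takano [Tak] and Klimeš [Kli].

### 1.1. Scope of the paper

We prove the three main theorems of [B3]. Their central difficulty is to show that the Stokes diffeomorphisms are exponentially close to the identity, uniformly in $\mathbf y$. In [B3, §4] this is done by a chain of expansions and estimates in the space of leaves, based on explicit first integrals that contain a logarithmic resonant term.

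Here it follows from Lemma 4.1, applied three times. The Fourier modes of the equation in that lemma decouple, and each mode satisfies a scalar ordinary differential equation. No first integrals or spaces of leaves are needed, and no value of the residue is exceptional. Summability then follows from the linear Ramis–Sibuya theorem, in place of the non-abelian theorem of Martinet and Ramis.

If [B2] is taken for granted, as it is in [B3], Sections 2–4 are the whole proof. Section 5 removes that dependence too. The outside results we use are the formal Theorem 1.1, Brjuno's Theorem 1.2, and the classical facts in §2.2.

Several ideas are borrowed.

- The classification scheme is that of Martinet and Ramis [MR]. The gluing arguments and the Jacobian correction in §3.3 follow [B3].
- Treating $y_1y_2$ before $y_1$ and $y_2$, and expanding in one variable with the resonant monomial fixed, also come from [B3].
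- Mode-by-mode exponential estimates are familiar from the splitting of separatrices; see [BCS].
- Section 5 combines the classical fixed-point method [HKM] with integration along asymptotic paths, as in [Tey, B2]. A resonant monomial is used as an extra variable in [CS], for 1-resonant maps.

### 1.2. Definitions and previous results

Write $v=y_1y_2$. A map is **fibered** if it preserves $x$. Let $\mathcal G$ be the group of germs of fibered biholomorphisms of $(\mathbb C^3,0)$ tangent to the identity.

The **residue** $a$ of $Y$ is the sum of the coefficient of $xy_1$ in $F_1$ and that of $xy_2$ in $F_2$. Formal fibered conjugacies tangent to the identity preserve it. We call $Y$ **div-integrable** if $Y|_{x=0}$ is analytically conjugate to a unit times a linear diagonal field. Let $\mathcal{SN}$ be the set of div-integrable fields (1.1) with $\Re a>0$.

**Theorem 1.1** ([B1]). *If $a\notin\mathbb Q_{\le0}$, exactly one formal fibered diffeomorphism $\hat\Phi$ tangent to the identity brings $Y$ to the shape*
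$$x^2\partial_x+\big(-\lambda+a_1x+c_1(v)\big)y_1\partial_{y_1}+\big(\lambda+a_2x+c_2(v)\big)y_2\partial_{y_2},\qquad c_1,c_2\in v\mathbb C[[v]].$$
*Moreover $a_1+a_2=a$.*

We need only the uniqueness. By a **convergent normal form** we mean a field
$$N=x^2\partial_x+\big(-\lambda+a_1x-c(v)\big)y_1\partial_{y_1}+\big(\lambda+a_2x+c(v)\big)y_2\partial_{y_2},\tag{1.2}$$
with $c\in v\mathbb C\{v\}$ and $\Re(a_1+a_2)>0$. Let $[N]$ be the set of holomorphic germs conjugate to $N$ by a formal fibered diffeomorphism tangent to the identity. As in [B3], the inclusion $[N]\subset\mathcal{SN}$ comes from the following result.

**Theorem 1.2** (Brjuno; see [Mar]). *A holomorphic germ of planar vector field with eigenvalues $\pm\lambda\neq0$ which is formally orbitally linearizable is analytically orbitally linearizable.*

### 1.3. Main results

For $0<\alpha\le\pi/2$, consider the arcs of directions
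$$I_\pm(\alpha):\ \Big|\arg\frac{\pm x}{i\lambda}\Big|<\frac\pi2+\alpha,\qquad\qquad I_{\pm\lambda}(\alpha):\ \Big|\arg\frac{\pm x}{\lambda}\Big|<\alpha .$$
The wide arcs $I_\pm(\alpha)$ overlap in the two narrow arcs $I_{\pm\lambda}(\alpha)$. We omit $\alpha$ when $\alpha=\pi/2$. The sectorial vocabulary is recalled in Section 2.

**Theorem 1.3.** *Let $Y\in\mathcal{SN}$. Then $N=\hat\Phi_*Y$ is a convergent normal form, and $\hat\Phi$ is 1-summable in $x$ in every direction other than $\arg(\pm\lambda)$. Its 1-sums $\Phi_\pm$ in the directions $\arg(\pm i\lambda)$ are sectorial diffeomorphisms over $I_\pm$, and they conjugate $Y$ to $N$.*

The Taylor coefficients in $\mathbf y$ of a 1-sum are the 1-sums of the Taylor coefficients. Hence $\Phi_\pm$ are the sectorial normalizing maps of [B2], which are characterized by this property.

The **Stokes diffeomorphisms** of $Y$ are
$$\Phi_\lambda=\Phi_+\circ\Phi_-^{-1}\ \text{ over }I_\lambda,\qquad \Phi_{-\lambda}=\Phi_-\circ\Phi_+^{-1}\ \text{ over }I_{-\lambda}.$$
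Let $\Lambda_{\pm\lambda}(N)$ be the group of sectorial diffeomorphisms over $I_{\pm\lambda}$ that preserve $N$ and have the identity as Gevrey-1 expansion.

**Theorem 1.4.** *For every convergent normal form $N$, the assignment $Y\mapsto(\Phi_\lambda,\Phi_{-\lambda})$ induces a bijection*
$$[N]/\mathcal G\longrightarrow\Lambda_\lambda(N)\times\Lambda_{-\lambda}(N).$$

### 1.4. The transversally Hamiltonian case

Let $\omega=dy_1\wedge dy_2/x$. A fibered map is **transversally symplectic** if it preserves $\omega$ modulo $dx$, that is, if its Jacobian determinant is $1$. The field $N$ is **transversally Hamiltonian** if $\mathcal L_N\omega\equiv0$ modulo $dx$, that is, if $a=1$. Define $[N]_\omega$, $\mathcal G_\omega$ and $\Lambda^\omega_{\pm\lambda}(N)$ as above, allowing only transversally symplectic maps.

**Theorem 1.5.** *For a transversally Hamiltonian $N$, the same assignment induces a bijection*
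$$[N]_\omega/\mathcal G_\omega\longrightarrow\Lambda^\omega_\lambda(N)\times\Lambda^\omega_{-\lambda}(N).$$

### 1.5. Outline of the paper

Section 2 collects the background. Section 3 derives the theorems from two propositions, which are proved in Sections 4 and 5. Substituting $\lambda x$ for $x$ and dividing $Y$ by $\lambda$, **we assume from now on that $\lambda=1$.**

## 2. Background

### 2.1. Sectorial germs

For an open arc $J$, put $S(J,r)=\{0<|x|<r,\ \arg x\in J\}$. Put also $D_\rho=\{|y_1|,|y_2|<\rho\}$.

A **germ over** an open arc $I$ is a compatible family of bounded holomorphic functions on domains $S(J,r)\times D_\rho$, one for each arc $J\Subset I$. Both $r$ and $\rho$ may depend on $J$; Remark 3.4 shows that this is necessary. Estimates on germs are required on such a domain for each $J$. In particular, $f$ is **exponentially small** if for each $J$ it satisfies $|f|\le Ae^{-B/|x|}$ with some $A,B>0$.

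A **sectorial diffeomorphism** over $I$ is a fibered map whose components are germs over $I$ and which equals $\mathrm{Id}+O(\|(x,\mathbf y)\|^2)$. These maps form a group, by Cauchy's inequalities and the inverse function theorem. Composition on the right with one of them preserves exponential smallness and bounds $O(x^M)$.

### 2.2. Gevrey-1 expansions and 1-summability

A germ $f$ has the **Gevrey-1 expansion** $\hat f=\sum f_k(\mathbf y)x^k$ if, for each $J$, there are $A,C$ with
$$\Big|f-\sum_{k<n}f_k(\mathbf y)x^k\Big|\le AC^nn!\,|x|^n\qquad\text{for all }n.$$
If this holds over an arc of length greater than $\pi$ centred at $\theta$, then $\hat f$ is **1-summable** in the direction $\theta$, with **1-sum** $f$.

We use the following classical facts. They hold for functions of $x$ with values in a Banach space [Bal], here that of bounded holomorphic functions on $D_\rho$.

- **(G1)** Gevrey-1 expansions are compatible with sums, products and derivatives. The expansion of $f$ is zero if and only if $f$ is exponentially small.
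- **(G2)** (Watson) Over an arc of length greater than $\pi$, a germ is determined by its Gevrey-1 expansion.
- **(G3)** (Ramis–Sibuya) If germs $f_\pm$ over $I_\pm(\alpha)$ have exponentially small difference over the overlap, then they have a common Gevrey-1 expansion.

### 2.3. A splitting lemma of Martinet and Ramis

The next lemma is needed only for surjectivity. It is a case of [MR, Théorème 5.2.1]. Since $\mathbf y$ is only a parameter, it has a quick proof.

**Lemma 2.1.** *Let $\varphi$ be a sectorial diffeomorphism over each of $I_{\pm\lambda}$, with $\varphi-\mathrm{Id}$ exponentially small. There are sectorial diffeomorphisms $\phi_\pm=\mathrm{Id}+O(x^2)$ over $I_\pm(\pi/4)$ such that $\phi_+=\varphi\circ\phi_-$ over the overlap.*

*Proof.* Put $V_\pm=S(I_\pm(\pi/4),r)$ and $V=V_+\cap V_-$. Write $\varphi=(x,\mathbf y+G)$. For small $r$ and $\rho$ we have $|G|,|D_{\mathbf y}G|\le C_0|x|^3$ on $V\times D_{2\rho}$.

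Let $\chi$ be a smooth function of $\arg x$, equal to $1$ on $[\pi/8,7\pi/8]$ and to $0$ on the opposite arc. Then $|\bar\partial\chi|\le C/|x|$. For $g$ holomorphic on $V\times D_\rho$ with $\|g\|:=\sup|g/x^3|<\infty$, set
$$h=\frac{x^2}{\pi}\iint_V\frac{g(\xi,\mathbf y)\,\bar\partial\chi(\xi)}{\xi^2\,(x-\xi)}\,dA(\xi),\qquad H_+g=h+(1-\chi)g,\qquad H_-g=h-\chi g .$$
Since $\bar\partial h=g\,\bar\partial\chi$, the function $H_\pm g$ is holomorphic on $V_\pm\times D_\rho$. Moreover
$$H_+g-H_-g=g,\qquad |H_\pm g|\le Cr|x|^2\|g\|,$$
with $C$ independent of $r$. For small $r$, the map $g\mapsto G(x,\mathbf y+H_-g)$ is therefore a contraction of the ball $\|g\|\le C_0$. If $g$ is its fixed point, take $\phi_\pm=(x,\mathbf y+H_\pm g)$. ∎

## 3. Proofs of the main theorems

### 3.1. Sectorial normalizations and isotropies

Fix an integer $M\ge2$ with $M>\Re a$. In this section we assume the following two statements.

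**Proposition 3.1.** *Let $Y\in\mathcal{SN}$. There is a convergent normal form $N$ of residue $a$ with the following property. For each $\alpha<\pi/2$, there are sectorial diffeomorphisms $\phi_\pm$ over $I_\pm(\alpha)$ conjugating $Y$ to $N$, such that $\phi_+-\phi_-=O(x^M)$ over the overlap.*

**Proposition 3.2.** *Let $N$ be a convergent normal form of residue $a$, and let $\psi$ be a sectorial diffeomorphism over any arc, with $\psi_*N=N$. If every Taylor coefficient in $\mathbf y$ of $\psi-\mathrm{Id}$ is $O(x^M)$, then $\psi-\mathrm{Id}$ is exponentially small.*

Proposition 3.2 covers the isotropies that are only weakly asymptotic to the identity. It can therefore be applied to the maps of [B2] in place of those of Proposition 3.1.

**Lemma 3.3.** *Let $\phi_\pm$ be sectorial diffeomorphisms over $I_\pm(\alpha)$ conjugating $Y\in\mathcal{SN}$ to a convergent normal form $N$. Suppose that $\phi_+\circ\phi_-^{-1}-\mathrm{Id}$ is exponentially small over the overlap. Then $N=\hat\Phi_*Y$, and both $\phi_\pm$ have $\hat\Phi$ as Gevrey-1 expansion.*

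*Proof.* The difference $\phi_+-\phi_-=(\phi_+\circ\phi_-^{-1}-\mathrm{Id})\circ\phi_-$ is exponentially small. By (G3), the two maps have a common Gevrey-1 expansion $\hat\phi$, which is fibered and tangent to the identity. Expanding $D\phi_\pm\cdot Y=N\circ\phi_\pm$ in powers of $x$ gives $\hat\phi_*Y=N$. By Theorem 1.1, $\hat\phi=\hat\Phi$. ∎

### 3.2. Proof of Theorem 1.3: 1-summability

Take $\phi_\pm$ from Proposition 3.1. Over each narrow arc, $\psi=\phi_+\circ\phi_-^{-1}$ preserves $N$ and equals $\mathrm{Id}+O(x^M)$. By Proposition 3.2, $\psi-\mathrm{Id}$ is exponentially small, so Lemma 3.3 applies.

By (G2), the maps obtained for different $\alpha$ extend one another. They define sectorial diffeomorphisms $\Phi_\pm$ over $I_\pm$ with Gevrey-1 expansion $\hat\Phi$. Every direction other than $0$ and $\pi$ is the centre of an arc of length greater than $\pi$ contained in $I_+$ or $I_-$. This proves the theorem. ∎

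The argument also shows that $\Phi_{\pm\lambda}\in\Lambda_{\pm\lambda}(N)$.

### 3.3. Proofs of Theorems 1.4 and 1.5

*Proof of Theorem 1.4.* **The map is well defined.** Let $\tilde Y=\Theta_*Y$ with $\Theta\in\mathcal G$. Lemma 3.3 applies to $\tilde Y$ and the pair $\Phi_\pm\circ\Theta^{-1}$. By (G2),
$$\tilde\Phi_\pm=\Phi_\pm\circ\Theta^{-1}.\tag{3.1}$$
Hence $Y$ and $\tilde Y$ have the same Stokes diffeomorphisms.

**It is injective.** If $Y$ and $\tilde Y$ have the same Stokes diffeomorphisms, the two maps $\tilde\Phi_\pm^{-1}\circ\Phi_\pm$ agree over the overlap. They glue to a bounded holomorphic map off $\{x=0\}$. By Riemann's extension theorem, this map extends to some $\Theta\in\mathcal G$, and $\Theta_*Y=\tilde Y$.

**It is surjective.** Given $\psi_{\pm\lambda}\in\Lambda_{\pm\lambda}(N)$, apply Lemma 2.1 with $\varphi=\psi_\lambda$ over $I_\lambda$ and $\varphi=\psi_{-\lambda}^{-1}$ over $I_{-\lambda}$. Since $\varphi$ preserves $N$, the two fields $(\phi_\pm^{-1})_*N$ agree over the overlap. They equal $N+O(x^2)$, so they extend to a holomorphic field $Y\in\mathcal{SN}$.

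By Lemma 3.3 and (G2), $Y\in[N]$ and $\phi_\pm=\Phi_\pm$. Thus $\Phi_{\pm\lambda}=\psi_{\pm\lambda}$ over $I_{\pm\lambda}(\pi/4)$, and then over $I_{\pm\lambda}$ by analytic continuation. ∎

*Proof of Theorem 1.5.* By (G1) and (G2), a field $Y\in[N]$ belongs to $[N]_\omega$ if and only if $\det D\Phi_\pm=1$. In that case its Stokes diffeomorphisms are transversally symplectic. If two such fields have the same Stokes diffeomorphisms, the conjugacy $\tilde\Phi_\pm^{-1}\circ\Phi_\pm$ lies in $\mathcal G_\omega$. So the map is well defined and injective.

Now realize a transversally symplectic pair by some $Y\in[N]$. The functions $\det D\Phi_\pm$ agree over the overlap, so they extend to a holomorphic germ $d$ with $d(0)=1$. The map
$$\Theta=\Big(x,\ \int_0^{y_1}d(x,z,y_2)\,dz,\ y_2\Big)$$
belongs to $\mathcal G$ and has Jacobian determinant $d$. By (3.1), $\Theta_*Y$ lies in $[N]_\omega$ and has the prescribed Stokes diffeomorphisms. ∎

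**Remark 3.4.** The neighbourhood $(\mathbb C^2,0)$ in the statements of [B3] must be allowed to shrink as the opening grows, as in §2.1. For example, take $a_1=a_2=1$ and $c(v)=v$. Then $h=x^{-1}y_1e^{(v-1)/x}$ satisfies $Nh=0$, and $(x,e^{-h}y_1,e^{h}y_2)$ belongs to $\Lambda_\lambda(N)$. By Theorem 1.4 it is a Stokes diffeomorphism. On any fixed polydisc, it is unbounded along rays close enough to the imaginary axis.

## 4. Sectorial isotropies: proof of Proposition 3.2

Put $t=-1/x$, so that $x^2\partial_x=\partial_t$, and
$$L=y_2\partial_{y_2}-y_1\partial_{y_1},\qquad E=\tfrac12(y_1\partial_{y_1}+y_2\partial_{y_2}),\qquad \nu=1+c(v)+\tfrac12(a_2-a_1)x .$$
Then $N=\partial_t+\nu L+axE$. The functions $v,y_1,y_2$ satisfy
$$Nv=\mu_0v,\qquad Ny_1=\mu_1y_1,\qquad Ny_2=\mu_2y_2,$$
where $\mu_j=\mu_j(x,v)=m_j\nu+\beta_jx$ and
$$(m_j,\beta_j)=(0,a),\ (-1,a/2),\ (1,a/2)\qquad\text{for }j=0,1,2 .$$

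### 4.1. A scalar equation

**Lemma 4.1.** *Let $j\in\{0,1,2\}$. Let $f$ be a germ over an arc $I$ whose Taylor coefficients in $\mathbf y$ are $O(x^M)$. If $g=Nf-\mu_jf$ is exponentially small, then so is $f$.*

*Proof.* Write $(m,\beta)=(m_j,\beta_j)$. Fix $J\Subset J'\Subset I$, and choose constants so that $|f|\le A$ and $|g|\le Ae^{-B|t|}$ on $S(J',r)\times D_\rho$.

Put $e_n=y_2^n$ for $n\ge0$ and $e_n=y_1^{-n}$ for $n\le0$. Grouping Taylor monomials gives
$$f=\sum_{n\in\mathbb Z}e_nf_n(x,v),\qquad g=\sum_{n\in\mathbb Z}e_ng_n(x,v).$$
Here $e_nf_n$ is the $n$-th Fourier coefficient of $\theta\mapsto f(x,e^{-i\theta}y_1,e^{i\theta}y_2)$. Fix $v$ with $|v|<\rho^2$, and let the modulus of the variable occurring in $e_n$ tend to $\rho$. This gives
$$|f_n|\le A\rho^{-|n|},\qquad |g_n|\le A\rho^{-|n|}e^{-B|t|}.\tag{4.1}$$
The equation splits into
$$Nf_n+p_nf_n=g_n,\qquad p_n=(n-m)\nu+\big(\tfrac12|n|a-\beta\big)x .\tag{4.2}$$
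On functions of $(x,v)$, the field $N$ acts as $d/d\tau$ along the curve $\tau\mapsto\big(-1/\tau,\ (t/\tau)^av\big)$, which passes through $(x,v)$ at $\tau=t$. So (4.2) is an ordinary differential equation on this curve.

**The modes $n\ne m$.** We have $|n|\le2|n-m|$. After shrinking $r$ and $\rho$ independently of $n$, we may therefore assume that $\Re p_n\ge\frac12$ for $n>m$ and $\Re p_n\le-\frac12$ for $n<m$.

Choose $\delta\in(0,\frac12)$ so small that, for $x\in S(J,r/2)$ and $|v|<\rho^2/4$, the curve stays in $S(J',r)\times\{|v|<\rho^2\}$ while $\tau$ runs over the horizontal segment $[t-\delta|t|,\ t+\delta|t|]$. Integrate (4.2) to $\tau=t$, starting from the left end if $n>m$ and from the right end if $n<m$. In both cases the homogeneous solution decays at rate at least $\frac12$. Since $|\tau|\ge|t|/2$ on the segment, (4.1) gives
$$|f_n(x,v)|\le A\rho^{-|n|}\big(e^{-\delta|t|/2}+2e^{-B|t|/2}\big).$$
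Summing over $n\neq m$ shows that $f-e_mf_m$ is exponentially small on $S(J,r/2)\times D_{\rho/2}$.

**The mode $n=m$.** Here $p_m=-\sigma x$, with $\sigma=a$ if $j=0$ and $\sigma=0$ otherwise. Along $\tau=st$, $s\ge1$, equation (4.2) reads
$$\frac{d}{ds}\Big[s^\sigma f_m(x/s,\,s^{-a}v)\Big]=t\,s^\sigma g_m(x/s,\,s^{-a}v).$$
The functions $f_m(x,0)$ and $\partial_vf_m(x,0)$ are Taylor coefficients of $f$. By the hypothesis and (4.1),
$$f_m(x/s,\,s^{-a}v)=O(s^{-M})+O(s^{-2\Re a})\qquad(s\to\infty).$$
The bracket therefore tends to $0$, and
$$|f_m(x,v)|\le A\rho^{-|m|}\,|t|\int_1^\infty s^{\Re a}e^{-Bs|t|}\,ds .$$
This is exponentially small. ∎

### 4.2. Proof of Proposition 3.2

Write $\psi=(x,\psi_1,\psi_2)$. The identity $\psi_*N=N$ means that $N\psi_j=\mu_j(x,\psi_1\psi_2)\,\psi_j$ for $j=1,2$. Put
$$d_0=\psi_1\psi_2-v,\qquad d_1=\psi_1-y_1,\qquad d_2=\psi_2-y_2 .$$
All three have Taylor coefficients $O(x^M)$. Since $\mu_1+\mu_2=ax=\mu_0$, they satisfy
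$$Nd_0-\mu_0d_0=0,\qquad Nd_j-\mu_jd_j=(-1)^j\big(c(v+d_0)-c(v)\big)\psi_j\quad(j=1,2).$$
By Lemma 4.1, $d_0$ is exponentially small. The right-hand sides for $j=1,2$ are then exponentially small, and Lemma 4.1 gives the same for $d_1$ and $d_2$. ∎

## 5. Sectorial normalization: proof of Proposition 3.1

We keep the notation of Section 4 and put $K=M+2$.

### 5.1. Normalization up to finite order

**Lemma 5.1.** *There are $P\in\mathcal G$, a convergent normal form $N$ of residue $a$, and holomorphic germs $Q_1,Q_2$ such that*
$$P_*Y=N+x^K(Q_1\partial_{y_1}+Q_2\partial_{y_2}).$$

*Proof.* Monomials in $\mathbf y$ are eigenvectors of $L$, and monomial vector fields are eigenvectors of $[L,\cdot\,]$. All the eigenvalues are integers. The kernels consist of the functions of $v$, and of the combinations of $L$ and $E$ with such coefficients.

Call the component in the kernel the *mean*, and call an object *oscillating* if its mean is zero. Division by nonzero integers preserves convergence, so $L$ and $[L,\cdot\,]$ are invertible on convergent oscillating objects.

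**Step 1.** By div-integrability, a change of $\mathbf y$ gives $Y|_{x=0}=U_1L$ with $U_1(0)=1$. We may take this change tangent to the identity, by composing it with the inverse of its linear part.

Let $U(v)$ be the reciprocal of the mean of $1/U_1$, and let $g$ be the oscillating solution of $Lg=U/U_1-1$. The map $(e^{-g}y_1,e^gy_2)$ preserves $v$ and carries $U_1L$ to $U(v)L$.

**Step 2.** For $k=1,\dots,K-1$ in turn, let $T$ be the oscillating part of the coefficient of $x^k$ in the $\mathbf y$-components of $Y$. The change $\mathbf y\mapsto\mathbf y+x^kZ(\mathbf y)$ leaves the lower coefficients fixed and adds
$$[UL,Z]=U[L,Z]-(ZU)L$$
to that of $x^k$. Take oscillating solutions $Z'$ and $h$ of $U[L,Z']=-T$ and $U\,Lh=Z'U$. Then $Z=Z'+hL$ removes $T$. For $k=1$ we have $T(0)=0$ by (1.1), so $Z(0)=0$. Hence all these changes lie in $\mathcal G$.

Modulo $x^K$, the field is now
$$x^2\partial_x+A(x,v)L+xB(x,v)E,\qquad A(0,0)=1,\quad B(0,0)=a .$$

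**Step 3.** On functions of $(x,v)$, this field acts as $x\Delta$, where $\Delta=x\partial_x+Bv\partial_v$. Since $\Re a>0$, the origin is a source of $\Delta$. So whenever $h(0,0)=0$, the equation $\Delta g=h$ has the holomorphic solution $g=\int_{-\infty}^0h\circ\exp(s\Delta)\,ds$, which vanishes at the origin.

The change $\mathbf y\mapsto e^{g/2}\mathbf y$ with $\Delta g=a-B$ keeps the shape of the field and makes $B=a$. In the new coordinates, write $A=1+c(v)+bx+xh(x,v)$ with $c(0)=h(0,0)=0$. The change $(e^{-g}y_1,e^gy_2)$, with $\Delta g=-h$ for the new $\Delta$, preserves $v$ and removes $xh$. What remains is a convergent normal form. ∎

### 5.2. Removal of the remainder

We treat $I_+(\alpha)$. For $I_-(\alpha)$, replace $i$ by $-i$.

**An invariant domain.** The variable $t$ lies in $\Sigma=\{|\arg(t/i)|<\frac\pi2+\alpha\}$. Put $\delta=\frac12\cos(\frac\pi4+\frac\alpha2)$. The complement of $\Sigma$ is a convex cone around $-i\mathbb R_+$ of half-opening greater than $\arcsin\delta$. Also $|t+is|\ge2\delta(|t|+s)$ for $t\in\Sigma$ and $s\ge0$. Hence
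$$t\in\Sigma,\quad|t'-t-is|\le\delta s\quad\Longrightarrow\quad t'\in\Sigma,\quad|t'|\ge\delta(|t|+s).\tag{5.1}$$

Choose $\rho_0$ so that $|1/\nu-1|<\delta$ on $\mathcal U=\{0<|x|<\rho_0\}\times D_{\rho_0}$. We also require $Q_1$, $Q_2$ and $c(y_1y_2)$ to be holomorphic near the closed polydisc of radius $2\rho_0$ in $\mathbb C^3$.

Follow the field $iN/\nu$ in real time $s\ge0$ from a point $p\in\mathcal U$ with $t\in\Sigma$. Along the trajectory $p(s)$ we have $\dot t=i/\nu$. So (5.1) holds with $t'=t(s)$ as long as $p(s)\in\mathcal U$. Put
$$k_j(s)=\exp\Big(-\int_0^s\frac{i\mu_j}{\nu}\Big)=e^{-im_js}\Big(\frac{t(s)}{t}\Big)^{\beta_j}.$$
The argument of $t(s)$ varies by less than $2\pi$, and $|t(s)/t|\ge\delta$. Therefore
$$C^{-1}\le|k_j(s)|\le C\,|t(s)/t|^{\Re a}.\tag{5.2}$$

Since $y_j(s)=y_j/k_j(s)$ for $j=1,2$, the trajectories issued from $S(I_+(\alpha),r)\times D_\rho$ satisfy $|x(s)|\le r/\delta$ and $|y_j(s)|\le C\rho$. For small $r$ and $\rho$, they never leave $\mathcal U$. Their union $\Omega$ is open and forward invariant. The constants $C$ below do not depend on $r$.

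**A right inverse of $N-\mu_j$.** Let $g$ be holomorphic on $\Omega$ with $|g|\le|x|^\ell$, where $\ell\in\{M+1,M+2\}$. Define
$$T_jg(p)=-\int_0^\infty k_j(s)\,\Big(\frac{ig}{\nu}\Big)(p(s))\,ds .$$
By (5.1), (5.2) and $\ell>\Re a+1$, the integral converges locally uniformly. So $T_jg$ is holomorphic on $\Omega$, and
$$(N-\mu_j)T_jg=g,\qquad|T_jg|\le C|x|^{\ell-1}.\tag{5.3}$$

**The contraction.** Put $Q_0=y_2Q_1+y_1Q_2$. Given $u=(u_1,u_2)$ holomorphic on $\Omega$ with $\sup|u|\le\rho_0/2$, set $\Psi=(x,\Psi_1,\Psi_2)=(x,\mathbf y+u)$ and
$$u_0=T_0\big(x^KQ_0\circ\Psi\big),$$
$$u_j'=T_j\Big((-1)^j\big(c(v+u_0)-c(v)\big)\Psi_j+x^KQ_j\circ\Psi\Big)\qquad(j=1,2).$$
For small $r$, (5.3) gives $|u_0|\le C|x|^{M+1}$ and then $|u'|\le C|x|^M$. For two inputs $u$ and $\tilde u$, it gives in the same way
$$|u_0-\tilde u_0|\le C|x|^{M+1}\sup|u-\tilde u|,\qquad|u'-\tilde u'|\le C|x|^M\sup|u-\tilde u| .$$
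As $|x|\le r/\delta$ on $\Omega$, the map $u\mapsto u'$ is a contraction of the ball for small $r$. Its fixed point satisfies $u=O(x^M)$ and
$$N\Psi_j=\mu_j(x,v+u_0)\,\Psi_j+x^KQ_j\circ\Psi\qquad(j=1,2).\tag{5.4}$$

It remains to check that $v+u_0=\Psi_1\Psi_2$. By (5.3) and (5.4), both sides solve
$$Nw=axw+x^KQ_0\circ\Psi .$$
Their difference multiplied by $t^a$ is thus constant along each trajectory. It is also $O(|t|^{\Re a-M})$, which tends to $0$ along the trajectory. So the difference vanishes.

Equation (5.4) now says that $\Psi_*N=P_*Y$. Hence $\phi_+=\Psi^{-1}\circ P$ is a sectorial diffeomorphism over $I_+(\alpha)$ which conjugates $Y$ to $N$, and $\phi_+=P+O(x^M)$. The same construction, with the same $P$, gives $\phi_-=P+O(x^M)$ over $I_-(\alpha)$. This proves Proposition 3.1. ∎
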